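# Exact trapping threshold of a classical dipole chain: From the equilibrium points to polarization reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the energy up to which a periodic chain of $N\ge3$ planar rotating dipoles stays trapped around its ground state. Earlier work placed this threshold at a saddle point of energy 8. We show that the true threshold $E_N$ is always lower and depends on the parity of $N$, even for long chains. It is given by elliptic integrals and tends to $4\sqrt3\approx6.93$ for even $N$ and to $4+2\sqrt3\approx7.46$ for odd $N$. Below $E_N$ the polarization never reverses. At every energy above $E_N$, a set of trajectories of positive measure reverses it infinitely often, and for $N\ge7$ the mean reversal rate sets in as $(E-E_N)^{N-3/2}$. The proof rests on a complete list of the equilibrium points, with the energy, index and nullity of each. The list also gives the number of components of the energy surface. For even $N\ge6$ it reveals energy windows in which domains of opposite polarization persist forever.

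## I. Introduction

Since the numerical experiment of Fermi, Pasta and Ulam [1], much work on nonlinear lattices has looked for threshold energies at which the transport of an excitation changes character. Such thresholds are usually read off from simulations and are seldom known exactly. Chains of rigid rotating dipoles, a classical model for arrays of polar molecules, are a case in point.

Zampetaki, Salas and Schmelcher [2] excited one dipole of a periodic planar chain and observed a crossover near the energy 8, in the units used below. Above it they found breathers and domains of reversed polarization. They linked the crossover to the lowest saddle in their list of equilibria, whose energy is 8. González-Férez *et al.* [3] later found positive Lyapunov exponents numerically far below this energy, so the crossover is not a sharp border of chaos. They retained 8 as the energy of the equilibria closest to the ground state, below which trajectories remain trapped around it.

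The statics of such chains has a separate literature. The equilibrium equations are those of the anisotropic XY chain and define a two-valued map [4]. Its regular branch is integrable [5,6], and its elliptic solutions and their energies are known [5–8]. The closest work is that of Speight and Zolotaryuk [9], who identified the infinite dipole chain with the topological discrete sine-Gordon system [10]. In our units, they found smooth domain walls of minimal energy $2\sqrt3$ and abrupt walls of energy 4. They also constructed unstable static solutions from the exceptional branch of the map. On a ring, stationary points have been classified for the isotropic XY model [11], and elliptic saddles are known for continuum magnets [12]. To our knowledge, the equilibria of the dipole ring have not been classified, nor has its threshold been found.

Our objective is to replace the approximate threshold of Refs. [2,3] by an exact one, valid for every $N\ge3$ and for all times. For long even chains it approaches the energy of two smooth walls. Odd chains need one smooth and one abrupt wall, an effect that the infinite chain does not show. All results are analytical. They concern trapping, reversal and domains, and we make no claim about the onset of chaos.

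The paper is organized as follows. Section II lists all equilibrium points, and Sec. III extracts the threshold from this list. Sections IV and V treat the dynamics below and above the threshold, and Sec. VI contains our conclusions. The indices of the equilibria and the components of the energy surface are computed in the appendices.

## II. The model and its equilibrium points

We use the dimensionless Hamiltonian of Ref. [2],

$$
H=\sum_{n=1}^N\frac{p_n^2}{2}+V,\qquad V=\sum_{n=1}^N\big[2+\sin x_n\sin x_{n+1}-2\cos x_n\cos x_{n+1}\big], \tag{1}
$$

with $x_{n+N}=x_n$ and all angles taken modulo $2\pi$. The two ground states $x^+=(0,\dots,0)$ and $x^-=(\pi,\dots,\pi)$ have $V=0$. In the staggered angles $y_n=(-1)^nx_n$,

$$
V=\sum_n U(y_n,y_{n+1}),\qquad U(y,z)=2-2\cos y\cos z-\sin y\sin z,\qquad y_{n+N}=(-1)^Ny_n. \tag{2}
$$

The parity of $N$ enters through this boundary condition.

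### A. The bonds of an equilibrium

Write $U_1=\partial_yU$, $U_2=\partial_zU$ and $I=\cos y\cos z+2\sin y\sin z$. Direct calculation gives $\partial_y\partial_zU=-I$, $\partial_yI=U_2$, $\partial_zI=U_1$ and

$$
I+iU_1=(\cos y+2i\sin y)e^{-iz},\qquad I+iU_2=(\cos z+2i\sin z)e^{-iy}. \tag{3}
$$

In particular,

$$
I^2+U_1^2=1+3\sin^2y,\qquad I^2+U_2^2=1+3\sin^2z. \tag{4}
$$

Dipole $n$ is in equilibrium when $U_2(y_{n-1},y_n)+U_1(y_n,y_{n+1})=0$. By Eq. (4), the number $c=|I(y_n,y_{n+1})|\in[0,2]$ is then the same on all bonds. We set $\mu=(4-c^2)/3\in[0,4/3]$ and introduce the auxiliary pendulum

$$
Y''=\sin Y\cos Y,\qquad Y'^2+\cos^2Y=\mu. \tag{5}
$$

For $0<\mu<1$ it librates about $\pm\pi/2$, and for $\mu>1$ it rotates. Let $\Theta(\mu)$ be the time between consecutive zeros of $\cos Y$, and define

$$
a(\mu)=\int_0^{\pi/3}\frac{d\varphi}{\sqrt{1-\mu\sin^2\varphi}},\qquad
\alpha(\mu)=\frac{\sqrt3}{2}\int_\mu^1a(\mu')\,d\mu',\qquad
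J(\mu)=\sqrt3\int_0^\pi\sqrt{(\mu-\cos^2\theta)_+}\,d\theta. \tag{6}
$$

Then $J=\sqrt3\int_0^\Theta Y'^2ds$ and $dJ/d\mu=\frac{\sqrt3}{2}\Theta$. Moreover $J(0)=\alpha(1)=0$, $J(1)=2\sqrt3$ and $\alpha(0)=1$.

For any solution of Eq. (5) with $\mu<4/3$, the bond $(y,z)=(Y(s),Y(s+a))$ satisfies

$$
I=c,\qquad U_1=-\sqrt3\,Y'(s),\qquad U_2=\sqrt3\,Y'(s+a),\qquad U=\alpha+\sqrt3\int_s^{s+a}Y'^2. \tag{7}
$$

These relations are a form of the known elliptic solutions [5–8]. We derive them for completeness.

They are immediate for constant $Y$. Otherwise define $Z(s)$ by

$$
(\cos Y+2i\sin Y)e^{-iZ}=c-i\sqrt3\,Y',
$$

which is possible because the two sides have equal modulus. By Eq. (3), the bond $(Y,Z)$ has $I=c$ and $U_1=-\sqrt3Y'$. Differentiating $I=c$ gives $U_2=\sqrt3Z'$, and Eq. (4) then gives $Z'^2+\cos^2Z=\mu$.

By symmetry we may take $Y(0)=\pi/2$ and $Y'(0)=\sqrt\mu$. Then $Z(0)=\pi/2+\beta$, with $\sin\beta=\sqrt{3\mu}/2$ and $\cos\beta=c/2$, and $Z'(0)>0$. Being analytic and nonconstant, $Z$ solves Eq. (5). The pendulum $Y$ reaches $Z(0)$ after the time $\int_0^\beta(\mu-\sin^2\theta)^{-1/2}d\theta=a$. Hence $Z(s)=Y(s+a)$.

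It follows that $U-\sqrt3\int_s^{s+a}Y'^2$ does not depend on $s$. At $s=0$ it equals

$$
2-\cos\beta-\sqrt3\int_0^\beta\sqrt{\mu-\sin^2\theta}\,d\theta .
$$

This expression vanishes at $\mu=1$ and has $\mu$-derivative $-\frac{\sqrt3}{2}a$, so it is $\alpha$. This proves Eq. (7). It also shows that $J+2\alpha=4$ at $\mu=4/3$.

We next need the ratio $a/\Theta$.

- On $0<\mu<1$ it decreases from $1/3$ to $0$, with negative derivative. Indeed, $\Theta/2$ is the integral defining $a$, extended up to $\pi/2$, and the logarithmic $\mu$-derivative of the integrand increases strictly with $\varphi$.
- On $1<\mu<4/3$ it increases from $0$ to $1/2$, because $a$ increases and $\Theta$ decreases.

For positive integers $w$ and $M$ we have

$$
\frac{d}{d\mu}(wJ+M\alpha)=\frac{\sqrt3}{2}(w\Theta-Ma), \tag{8}
$$

and we define

$$
L(w,M)=\min_{0\le\mu\le1}(wJ+M\alpha),\qquad R(w,M)=\max_{1\le\mu\le4/3}(wJ+M\alpha). \tag{9}
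$$

For $w<M/3$ the minimum lies at the unique root of $Ma=w\Theta$ in $(0,1)$. Otherwise it lies at $\mu=0$ and equals $M$. For $w<M/2$ the maximum lies at the unique root in $(1,4/3)$.

The function $J+2\alpha$ increases to 4 on $[1,4/3]$, and the derivative (8) is positive on both sides of $\mu=1$. Therefore

$$
L\le M,\qquad L<2\sqrt3\,w<R,\qquad R<2M\quad\text{for } w<M/2. \tag{10}
$$

Finally, $L$ is nondecreasing in both arguments, and $R$ is nonincreasing in $M$.

### B. The families of equilibrium points

Consider an equilibrium with $c>0$. Let $\sigma_n=\pm1$ be the sign of $I(y_n,y_{n+1})$, and let $q$ of the $N$ bonds be negative. Define a walk by $k_0=0$ and $k_{n+1}=k_n+\sigma_n$. The equilibrium is then a pendulum orbit sampled along this walk:

$$
y_n=Y(ak_n)+\frac{\pi}{2}(n-k_n). \tag{11}
$$

To see this, note that a negative bond of Eq. (11) has the form $(Y(s),Y(s-a)+\pi)$, up to a common shift by $\pi$. Since $U$ is symmetric and $U(y,z+\pi)=4-U(y,z)$, Eq. (7) gives for this bond

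$$
I=-c,\qquad U_1=-\sqrt3\,Y'(s),\qquad U_2=\sqrt3\,Y'(s-a),\qquad U=4-\alpha+\sqrt3\int_s^{s-a}Y'^2 .
$$

The torques in Eq. (11) therefore balance for every choice of signs.

Conversely, given an equilibrium, choose $Y(0)=y_0$ and $\sqrt3Y'(0)=-U_1(y_0,y_1)$. By Eq. (3), the values of $y_n$, $I$ and $U_1$ determine $y_{n+1}$. Thus Eq. (11) follows by induction.

The boundary condition must hold for both the angle and the torque. With $M=|N-2q|$, it becomes

$$
Y(s+Ma)=(-1)^NY(s)+\pi q\pmod{2\pi}\qquad\text{for all }s. \tag{12}
$$

The sign of $N-2q$ does not matter here, because the right-hand side is an involution of $Y$. Summing the bond energies gives

$$
V=4q+\operatorname{sgn}(N-2q)\,W,\qquad W=M\alpha+\sqrt3\int_0^{Ma}Y'^2. \tag{13}
$$

For $M>0$, Appendix A shows that the index, that is, the number of negative Hessian eigenvalues, is

$$
q+\nu\quad\text{if } q<N/2,\qquad\qquad q-\nu-\nu_0\quad\text{if } q>N/2. \tag{14}
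$$

Here $\nu_0$ is the nullity of the Hessian, and both $\nu$ and $\nu_0$ are listed below.

It remains to solve Eq. (12). A separatrix cannot satisfy it for $M>0$, since $\cos^2Y$ is then not periodic. A libration keeps the sign of $\sin Y$, which forces $q\equiv N\pmod2$. A rotation keeps the sign of $Y'$, which forces $N$ to be even. In both cases $Ma=w\Theta$ with $w\equiv q\pmod2$.

We obtain the following complete list. In (i)–(iv) we have $M>0$, and the positions of the negative bonds are arbitrary.

**(i) Axial states.** Here $Y\equiv0$ or $\pi$, and $q$ is even. They have $W=0$ and $\nu=\nu_0=0$.

**(ii) Transverse states.** Here $Y\equiv\pm\pi/2$ and $q\equiv N\pmod2$. They have $W=M$, and $\nu$ is the number of integers $j\equiv M\pmod2$ with $|j|<M/3$. The nullity is 2 if $3$ divides $M$, and 0 otherwise.

**(iii) Librating states.** Here $0<\mu<1$ solves $Ma=w\Theta$, with $1\le w<M/3$ and $w\equiv q\equiv N\pmod2$. They form circles, parametrized by the phase of $Y$. They have $W=L(w,M)$, $\nu=w-1$ and $\nu_0=1$.

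**(iv) Rotating states.** Here $N$ is even and $1<\mu<4/3$ solves $Ma=w\Theta$, with $1\le w<M/2$ and $w\equiv q\pmod2$. They form circles with $W=R(w,M)$, $\nu=0$ and $\nu_0=1$.

**(v) Balanced states.** Here $q=N/2$, $N$ is divisible by 4, and $Y$ is arbitrary with $\mu<4/3$. They have $V=2N$, index $N/2-1$ and nullity 2.

**(vi) States with $c=0$.** Equation (3) forces $x_{n+2}=x_n+\pi$, so $N$ is divisible by 4. They have $V=2N$ and a vanishing Hessian.

The equilibria of Ref. [2] are those in which all angles are $0$ or $\pi$, or all are $\pm\pi/2$. For the first kind, Ref. [2] inferred numerically that the index equals the number of walls. Equation (14) proves this, except when there are exactly $N/2$ walls, where the index is smaller by one. The character of the second kind, left open in Ref. [2], is given by (ii) and (v).

## III. The threshold energy

*For every $N\ge3$, the lowest positive critical value of $V$ is*

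$$
E_N=\begin{cases}\displaystyle\min_{0\le\mu\le1}\big[2J(\mu)+N\alpha(\mu)\big], & N\text{ even},\\[2ex]
\displaystyle 4+\min_{0\le\mu\le1}\big[J(\mu)+(N-2)\alpha(\mu)\big], & N\text{ odd}.\end{cases} \tag{15}
$$

*The set $\{V<E_N\}$ consists of two wells $\Omega_\pm$, which contain $x^\pm$. They touch at a saddle of index one.*

By Eq. (10), $E_N<4\sqrt3$ for even $N$ and $E_N<4+2\sqrt3$ for odd $N$. Thus $E_N<8$ always. The first values are $E_3=5$, $E_4=4$, $E_5=7$ and $E_6=6$, so that $E_N<2N$ as well.

To prove the statement we go through the list. Since $0\le W\le2M$, all states with $q\ge N/2$ or $c=0$ have $V\ge2N$. Those with $2\le q<N/2$ have $V\ge8$. Only $q=0$ and $q=1$ remain.

- Let $N$ be even. For $q=0$ we have the ground states and the energies $N$, $L(w,N)$ and $R(w,N)$ with even $w$. The smallest positive one is $L(2,N)$. For $q=1$ there are only rotating states, whose energy exceeds $4+2\sqrt3$.
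- Let $N$ be odd. For $q=0$ there are only the ground states. For $q=1$ the energies are $4+(N-2)$ and $4+L(w,N-2)$ with odd $w$. The smallest is $4+L(1,N-2)$.

This gives Eq. (15). For $N\le6$ the value $E_N$ is attained by transverse states. For $N\ge7$ it is attained only by librating states, with $(q,w)=(0,2)$ or $(1,1)$. In every case Eq. (14) gives index one.

Below $E_N$ the only critical points are the two nondegenerate minima. The gradient flow therefore splits $\{V<E_N\}$ into their two basins, which are the wells $\Omega_\pm$.

To see that the wells touch, take $Y(0)=\pi/2$ and the saddle

$$
x^*_n=(-1)^nY(an),\qquad |n|\le N/2 .
$$

For odd $N$ its negative bond is the one opposite to site 0. Since $Y(-s)=\pi-Y(s)$, this saddle is fixed by the involution $g:x_n\mapsto\pi-x_{-n}$. The map $g$ preserves $V$ and exchanges the wells.

Let $v$ be a unit eigenvector for the negative eigenvalue at $x^*$. For small $t\ne0$, the point $x^*+tv$ lies in a well. The linear part of $g$ sends $v$ to $\pm v$, and the plus sign would give a fixed point of $g$ inside a well, which is impossible. Hence $x^*+tv$ and $x^*-tv$ lie in opposite wells. This completes the proof.

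The limits for long chains are approached exponentially fast. As $\mu\uparrow1$,

$$
\Theta=\ln\frac{16}{1-\mu}+o(1),\qquad a=\ln(2+\sqrt3)+O(1-\mu).
$$

For fixed $w$ and large $M$, the root of $Ma=w\Theta$ thus obeys $1-\mu\simeq16(2+\sqrt3)^{-M/w}$. Integrating Eq. (8) from this root to 1 gives $2\sqrt3w-L\simeq\frac{\sqrt3}{2}w(1-\mu)$. Hence

$$
E_N=\begin{cases}4\sqrt3-\big(16\sqrt3+o(1)\big)(2+\sqrt3)^{-N/2}, & N\text{ even},\\[1ex]
4+2\sqrt3-\big(8\sqrt3+o(1)\big)(2+\sqrt3)^{-(N-2)}, & N\text{ odd}.\end{cases} \tag{16}
$$

The parity effect has a simple interpretation. A reversed domain is bounded by two smooth walls, which must travel around the ring and annihilate. On an even ring they can do so. On an odd ring the staggering makes them meet with the same sense of rotation, and one of them must first pass through the abrupt form. This costs an additional $4-2\sqrt3$. For odd $N$, therefore, $E_N$ is the threshold for complete reversal, while partially reversed states already occur inside each well.

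## IV. The trapped regime

We say that a dipole *flips* when it reaches $x_n=\pi$.

*For $E<E_N$, every trajectory stays in one well for all times. If also $E\le4\sqrt3$, which is automatic for even $N$, then no dipole of a trajectory in $\Omega_+$ ever flips.*

The first assertion follows from $V\le E$. For the second, consider a configuration with $x_0=\pi$, $V<E_N$ and $V\le4\sqrt3$. Follow the gradient flow with $x_0$ held fixed. It accumulates at a configuration of no higher energy that is in equilibrium at all other sites.

If this configuration has $c=0$, its dipoles are alternately axial and transverse. Then $V=2N$, which is excluded.

If $c>0$, Eq. (11) holds for $0\le n\le N$, with $Y(0)=\pi$ and $y_N=\pi$. There are three possibilities:

- $q=N/2$;
- $Y\equiv\pi$ and $q$ is even;
- $Y$ rotates, with $Ma=w\Theta$ and $w\equiv q\pmod 2$.

The energy is again given by Eq. (13). By Eq. (10), it is at least $\min(8,2N)$ or exceeds $4\sqrt3$, unless $q=0$ and $Y\equiv\pi$. The flow therefore ends at $x^-$. The original configuration lies in $\Omega_-$, which proves the assertion.

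The excitations of Refs. [2,3] have $x_n=p_n=0$ for $n\neq0$, and energy $\Delta K=p_0^2/2+4(1-\cos x_0)$. Turning $x_0$ back to zero lowers $V$, so for $\Delta K<E_N$ they start in $\Omega_+$. We can thus bracket the energy at which they produce a flip.

*No dipole ever flips if $\Delta K<\min(E_N,4\sqrt3)$. If $x_0(0)=0$ and $\Delta K\ge8.85$, the excited dipole flips on its first swing, for every $N$.*

Only the second part needs a proof. Take $p_0>0$. By Eq. (4), each neighbor exerts on the excited dipole a torque of modulus at most $\sqrt{1+3\sin^2x_0}$. In each quarter turn the dipole therefore loses at most the kinetic energy

$$
2\int_0^{\pi/2}\sqrt{1+3\sin^2\theta}\,d\theta<4.845 .
$$

During the first quarter turn we thus have $\dot x_0>2\sqrt2$, and this stage lasts less than $\pi/(4\sqrt2)$.

Let $m(t)=\max_{n\ne0}|x_n|$. The equations of motion give $|\ddot x_n|\le\sin x_0+6m$ for $n\ne0$. Since $\sin x_0$ increases during this stage, Gronwall's inequality yields

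$$
m\le\frac{\cosh(\sqrt6\,t)-1}{6}\,\sin x_0\le0.18\sin x_0 .
$$

Consequently $\ddot x_{\pm1}\le-\cos m\,\sin x_0+5m\le0$, so that $-0.18\le x_{\pm1}\le0$. The retarding torque on the excited dipole is then at most $4\sin x_0$. The first quarter turn actually costs at most 4, and the total loss up to $x_0=\pi$ is less than $8.845$.

## V. The reversing regime

### A. Onset of the reversals

A *reversal* is a passage from one well to the other.

*For every $E>E_N$, a set of trajectories of positive microcanonical measure performs infinitely many reversals.*

Start at $x^*$ with momentum $\sqrt{2(E-E_N)}\,v$. For small $t\ne0$ this trajectory has $V<E_N$. By uniqueness it satisfies $x(-t)=g\,x(t)$, so it passes from one well to the other. The same holds for an open set of nearby initial conditions on the energy surface. By Poincaré's recurrence theorem, almost all of them return to this set at arbitrarily late times.

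Together with Sec. IV, this shows that $E_N$ is the exact trapping threshold. In particular, trapping fails throughout $E_N<E<8$.

For even $N$ the threshold is unchanged when the dipoles rotate in three dimensions. Let $\vartheta_n\in[0,\pi]$ be the angle between dipole $n$ and the chain axis. Each bond then has energy at least $U(\vartheta_n,\vartheta_{n+1})$. A path between the ground states thus yields a planar path $y_n=\vartheta_n$ whose potential is nowhere higher. Conversely, the planar reversing trajectories also solve the three-dimensional equations.

Returning to the planar chain, we can quantify how the reversals set in.

*For fixed $N\ge7$, the microcanonical mean number of reversals per unit time is*

$$
r(E)=\big(C_N+o(1)\big)(E-E_N)^{N-3/2}\qquad\text{as } E\downarrow E_N, \tag{17}
$$

*with $C_N>0$.*

We use the flux argument of transition state theory [13]. The critical points at the level $E_N$ form finitely many circles, which are related by translations and by $x\mapsto-x$. Along them the Hessian has one negative eigenvalue, one zero eigenvalue and $N-2$ positive ones.

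Let $D$ be the hypersurface swept out by small discs in the positive eigenspaces, and put $\epsilon=E-E_N$. By the Morse–Bott lemma, $D$ cuts $\{V\le E\}$ into two parts for small $\epsilon$, one for each well. Every reversal therefore crosses $D$. The mean crossing rate is

$$
\frac{2B_{N-1}}{\int\delta(H-E)\,dx\,dp}\int_D\big[2(E-V)\big]_+^{(N-1)/2}\,dA ,
$$

where $B_{N-1}$ is the volume of the unit ball in $\mathbb R^{N-1}$. On $D$, the difference $V-E_N$ has a nondegenerate minimum in $N-2$ directions. The crossing rate thus has the asymptotic form (17).

It remains to show that almost all of this flux consists of reversals. Rescale momenta and displacements from the circle by $\sqrt\epsilon$. On bounded time intervals, the motion converges uniformly to the linearized one. There the coordinate normal to $D$ grows like $\sinh\lambda t$ with $\lambda>0$, while the positive modes stay bounded.

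Fix $\kappa>0$ and let $\epsilon$ be small. A crossing with normal speed at least $\kappa\sqrt\epsilon$ then lies in opposite wells at the times $\pm T(\kappa)$, with no other crossing in between. Each such crossing is a separate reversal. The remaining crossings carry a fraction $O(\kappa^2)$ of the flux. Letting $\epsilon\to0$ and then $\kappa\to0$ proves Eq. (17).

For $N=200$ the exponent is $198.5$. Reversals just above $E_N$ are thus extremely rare, which may explain why the threshold was not seen in simulations.

### B. Permanent domains

The rotating states with $q=0$ are circles of local minima of $V$. They disconnect the energy surface again above $E_N$, a form of ergodicity breaking known from anisotropic spin models [14]. Appendix B establishes the exact count.

*Let $E>E_N$ be a regular value of $H$. For odd $N$ the energy surface is connected. For even $N$ the number of its components is*

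$$
1+2\,\#\big\{w\text{ even},\ 2\le w<N/2:\ R(w,N)<E<4+R(w-1,N-2)\big\}. \tag{18}
$$

*On every component that does not contain the ground state configurations, both signs of $\cos x_n$ are present at all times.*

For the last assertion, write

$$
V=\sum_n\Big[2-\tfrac32\cos(x_n+x_{n+1})-\tfrac12\cos(x_n-x_{n+1})\Big].
$$

If all $|x_n|\le\pi/2$, then $V(\tau x)$ is nondecreasing for $0\le\tau\le1$. Such a configuration is therefore connected to $x^+$ within $\{V\le E\}$. In the same way, a configuration with all $\cos x_n\le0$ is connected to $x^-$.

For fixed $w$ and $M\to\infty$, the maximizer in Eq. (9) tends to 1, so $R(w,M)\to2\sqrt3w$. The windows in Eq. (18) therefore converge to

$$
2\sqrt3\,w<E<2\sqrt3\,w+4-2\sqrt3,\qquad w=2,4,\dots
$$

The first window can be bounded uniformly in $N$. For $N=6$ the minimum is

$$
y=(0,\theta,\pi-\theta,\pi,\pi+\theta,2\pi-\theta),\qquad \cos\theta=2/3,
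$$

and its energy is $R(2,6)=22/3$. Since $R$ is nonincreasing in $M$, every even chain with $N\ge6$ has exactly three components for $22/3<E<4+2\sqrt3$. On two of them, domains of opposite polarization coexist forever. The flow is not ergodic at these energies, and the two components cannot be reached by exciting a single dipole.

## VI. Conclusions

We have classified all equilibrium points of the periodic planar dipole chain and derived from them its exact trapping threshold. The saddles of energy 8 are never the lowest ones. The threshold is the energy $E_N$ of Eq. (15), whose limit is $4\sqrt3$ for even chains and $4+2\sqrt3$ for odd ones. Polarization reversal is impossible below $E_N$ and occurs with positive probability at every higher energy. Even chains with $N\ge6$ also have energy windows in which domains are locked permanently.

The threshold is sharp for the energy surface as a whole. Single-dipole excitations form a set of measure zero, and for them we have obtained only the bracket of Sec. IV. Closing this bracket, and proving that the motion of the walls is chaotic, remain open problems.

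## Appendix A: The index of the critical points

### 1. Removal of the back steps

Since $\partial_y^2U=\partial_z^2U=2-U$, the Hessian is the quadratic form

$$
Q=\sum_n\big[(2-U_n)(\xi_n^2+\xi_{n+1}^2)-2I_n\xi_n\xi_{n+1}\big],\qquad \xi_{n+N}=(-1)^N\xi_n,
$$

where $U_n$ and $I_n$ are now the values of $U$ and $I$ on bond $n$. For $c=0$, consecutive values of $2-U_n$ cancel, and $Q=0$.

For $c>0$, put $b_k=2-U(Y(ak),Y(ak+a))$. A step $k\to k+1$ of the walk has $(2-U_n,I_n)=(b_k,c)$. The reverse step has $(-b_k,-c)$.

Suppose that $\sigma_{n-1}=-\sigma_n$, which is an exceptional triple in the language of Ref. [9]. The two bonds at site $n$ then contribute

$$
(\xi_{n-1}-\xi_{n+1})\big[(2-U_{n-1})(\xi_{n-1}+\xi_{n+1})-2I_{n-1}\xi_n\big].
$$

Use $\xi_{n-1}-\xi_{n+1}$ as a coordinate in place of $\xi_{n+1}$. Then

$$
Q=\tilde Q+(\xi_{n-1}-\xi_{n+1})(\ell-2I_{n-1}\xi_n).
$$

Here $\tilde Q$ is the form of the ring with these two bonds deleted, and $\ell$ is a linear form without $\xi_n$. As $I_{n-1}\ne0$, the last factor can replace $\xi_n$ as a coordinate. Each deletion thus splits off one positive and one negative square.

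If $q=N/2$, then $N/2-1$ deletions leave two opposite bonds, whose form vanishes. This gives the index and nullity in (v).

Otherwise, $\min(q,N-q)$ deletions leave $\operatorname{sgn}(N-2q)\,Q_0$, where

$$
Q_0=\sum_{k=0}^{M-1}\big[b_k(\xi_k^2+\xi_{k+1}^2)-2c\,\xi_k\xi_{k+1}\big],\qquad \xi_{k+M}=(-1)^M\xi_k.
$$

Equation (14) follows, with $\nu$ and $\nu_0$ the index and nullity of $Q_0$. Null vectors of $Q_0$ solve

$$
(b_{k-1}+b_k)\,\xi_k=c\,(\xi_{k-1}+\xi_{k+1}). \tag{A1}
$$

### 2. Axial, transverse and rotating states

Axial states have $b_k=2$ and $c=1$, so $Q_0$ is positive definite.

Transverse states have $b_k=1$ and $c=2$. The eigenvalues of $Q_0$ are $2-4\cos(\pi j/M)$, with $j\equiv M\pmod2$ and $-M<j\le M$. This gives the values in (ii).

For rotating states $M$ is even, and $Y'(ak)$ is a periodic solution of Eq. (A1) of constant sign. The off-diagonal entries of $Q_0$ are nonpositive and couple all neighboring sites. By the Perron–Frobenius theorem, zero is the lowest eigenvalue and is simple.

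### 3. Librating states

Let $Y(s;\mu)$ librate about $\pi/2$ with its maximum at $s=0$. For every $s_0$ and $\mu$, the sequence $Y(s_0+ka(\mu);\mu)$ solves the equilibrium equations on the infinite chain. Its derivatives $\eta_k$ with respect to $s_0$ and $\zeta_k$ with respect to $\mu$ therefore solve Eq. (A1).

From $Y(s+\Theta)=\pi-Y(s)$ we obtain, at the root of $Ma=w\Theta$,

$$
\eta_{k+M}=(-1)^w\eta_k,\qquad \zeta_{k+M}=(-1)^w(\zeta_k+\gamma\eta_k),\qquad \gamma=\frac{d}{d\mu}(Ma-w\Theta)<0 .
$$

The sign of $\gamma$ follows from the monotonicity of $a/\Theta$. Since $0<a<\Theta$, the sequence $\eta$ does not vanish identically.

The sequences $\eta$ and $\zeta$ thus span the solutions of Eq. (A1). As $w\equiv M\pmod2$, exactly the multiples of $\eta$ meet the boundary condition. Hence $\nu_0=1$ for all $s_0$, and $\nu$ does not depend on $s_0$.

Choose $s_0=0$. Then $\eta_0=\eta_M=0$, and $\eta$ changes sign $w-1$ times in between. By the oscillation theorem for Jacobi matrices, the $j$th eigenvector changes sign $j-1$ times [15]. The restriction of $Q_0$ to $\{\xi_0=0\}$ therefore has $w-1$ negative eigenvalues.

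The vector $\hat\zeta=(\zeta_0,\dots,\zeta_M)$ meets the boundary condition because $\eta_0=0$. By Eq. (A1), it is $Q_0$-orthogonal to $\{\xi_0=0\}$. Summation by parts gives

$$
Q_0(\hat\zeta)=-c\,\gamma\,\zeta_0\,\eta_{-1}.
$$

This is positive, since $\eta_{-1}=Y'(-a)>0$ and the amplitude grows with $\mu$, so that $\zeta_0>0$. Hence $\nu=w-1$.

## Appendix B: The components of the energy surface

The energy surface has as many components as $\{V\le E\}$, and each component of the latter contains a local minimum of $V$.

By Eq. (14), the states with $c>0$ and index zero are the ground states and the rotating states with $q=0$. The states (vi) are not minima. They are limits of states (v) with $x_{n+2}=x_n+\pi$, which have the same energy and a negative direction.

For odd $N$ and for $N=4$, only the ground states remain, and Sec. III proves the claim.

Now let $N\ge6$ be even. Besides $x^\pm$, there are two circles of minima for each even $w$ with $2\le w<N/2$, one for each sense of rotation. Let $h$ be the number of such $w$. All $2+2h$ minima lie below the level $2N$.

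**The set $\{V<2N\}$ is connected.** With the even dipoles fixed, $2N-V$ is a sum of the scalar products of the odd dipoles with their local fields. Each odd dipole can be turned toward its field without increasing $V$. The set of odd angles with $V<2N$ is therefore nonempty and connected, unless all these fields vanish.

They all vanish only if $x_{n+2}=x_n+\pi$ for every even $n$. This is a set of dimension at most one in a torus of dimension $N/2\ge3$, so its complement is connected. Thus $\{V<2N\}$ is open and has a connected projection with connected fibers, which makes it connected. Since no minima lie higher, $\{V\le E\}$ is connected for all $E>2N$.

**The mergers below $2N$.** Components can merge only at a critical point near which the strict sublevel set is locally disconnected. This does not happen at points of index at least two, even degenerate ones. Indeed, in the coordinates of the splitting lemma [16], the local sublevel set can be pushed onto a sphere in the negative directions, and that sphere is connected.

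The remaining candidates are the saddles at $E_N$ and the rotating states with $q=1$. The first produce one merger. The second have the energies $4+R(w-1,N-2)$, with the same $h$ values of $w$.

For given $w$ and sense of rotation, the circles of such saddles differ only in the position of the negative bond. The symmetry $y_n\mapsto y_{n+1}$ permutes them transitively. It maps each ground state and each circle of minima to itself, and therefore preserves every component. All these circles thus join the same pair of components, and they produce at most one merger.

At most $1+2h$ mergers are available, and connecting $2+2h$ minima requires all of them. Hence two components appear at each level $R(w,N)$, and two disappear at each level $4+R(w-1,N-2)$.

Finally, $J+2\alpha<4$ at the maximizer that defines $R(w,N)$. This gives $R(w,N)<4+R(w-1,N-2)$, and Eq. (18) follows.
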